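\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counting totally real binary quartic forms with $J=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of an asymptotic formula, with error $O(X^{1/3})$, for the number of $\GL_2(\bZ)$-classes of irreducible, totally real, integral binary quartic forms with $J=0$ and discriminant at most $X$. This is the main theorem of a paper of Xiao, except that the leading constant printed there has to be divided by $18$. The proof uses classical facts about binary quadratic forms and one lemma on lattice points in the plane. We also count the reducible classes, whose number has the same order of magnitude.
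\end{abstract}

\maketitle

\section{Introduction}

A binary quartic form
\[F(x,y)=a_4x^4+a_3x^3y+a_2x^2y^2+a_1xy^3+a_0y^4\]
has two basic invariants under linear substitutions,
\[I(F)=12a_4a_0-3a_3a_1+a_2^2,\]
\[J(F)=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_0a_3^2-2a_2^3,\]
and its discriminant is $\Delta(F)=(4I^3-J^2)/27$. Write $\V(\bR)$ for the set of real quartic forms with $J=0$ and four distinct roots in $\bP^1(\bR)$, and $\V(\bZ)$ for the integral ones. Let $N(X)$ be the number of $\GL_2(\bZ)$-orbits in $\V(\bZ)$ with $\Delta\le X$, and let $N^{\mathrm{irr}}(X)$ be the number of those which are irreducible over $\bQ$. We prove the following.

\begin{theorem}\label{MT}
For $X\ge2$,
\[N^{\mathrm{irr}}(X)=\frac{\sqrt[3]{2}\,\zeta(2)}{21\,\zeta(3)}X^{1/3}\log X+O\big(X^{1/3}\big).\]
\end{theorem}

\begin{theorem}\label{MT2}
For $X\ge2$,
\[N(X)=\frac{17\sqrt[3]{2}\,\zeta(2)}{84\,\zeta(3)}X^{1/3}\log X+O\big(X^{1/3}\big).\]
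\end{theorem}

Xiao \cite[Theorem 1.1]{Xiao} states a formula of this shape, with the same error term and the constant $6\sqrt[3]{2}\,\zeta(2)/(7\zeta(3))$. His abstract refers to irreducible forms, while his counting function is defined without that restriction, so we treat both readings. The printed constant is incorrect under either of them. It is $18$ times the constant in Theorem \ref{MT}, and the discrepancy is accounted for by four slips in the arXiv text of \cite{Xiao}.
\begin{itemize}
\item The lattice point count in the proof of Theorem 6.1 there is too large by a factor $2$. For example, the forms $A(x^4-6x^2y^2+y^4)+Bxy(x^2-y^2)$ have $I=3(16A^2+B^2)$, so about $\pi Z/12$ of them have $I\le Z$, not $\pi Z/6$.
\item Section 8.1 sums over $\SL_2(\bZ)$-classes of quadratic forms where $\GL_2(\bZ)$-classes are needed. This gives a factor $2$.
\item In the same section $\frac\pi3\cdot\frac\pi{21}$ is recorded as $\frac{\pi^2}{21}$, which multiplies the total by $3/2$.
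\item In the final substitution $\log X^{1/3}$ becomes $\log X$. This gives a factor $3$.
\end{itemize}
We do not discuss the other theorems of \cite{Xiao}.

Bhargava and Shankar \cite{BS} counted the classes of all irreducible binary quartic forms with bounded invariants. For the quadric $I=0$ see Alp\"oge \cite{Alp}, who builds on work of Ruth. Tsang and Xiao \cite{TX,TX2} studied forms with reducible cubic resolvent, which include those with $J=0$, and wrote them as $h(u,v)$ with $h,u,v$ quadratic. Recently Anderson, Chow, Dietmann, Hokken and Koymans \cite{ACDHK} counted $D_4$ quartics by the size of their coefficients. There too the products of two quadratics are as numerous, in order of magnitude, as the irreducible polynomials being counted.

We keep Xiao's plan of counting in two ways. For primitive $F$ one has $I(F)/3=nH$, where $n$ is the discriminant of $h$, and $H$ is essentially the absolute discriminant of a square root $f$ of the Hessian. One fixes $f$ when $H$ is small and $h$ when $n$ is small. From \cite{Xiao} we also take the idea of shortening a character sum by switching divisors, and the use of Schmidt's subdivision \cite{Sch} of a fundamental domain for the units. No result of these two papers is assumed.

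The simplification is in carrying out this plan, and it has three sources.

First, all the algebra comes from writing down the lattice of quadratic forms orthogonal to a given one (Lemma \ref{perp}). That orthogonal complements are related to squares in the class group goes back to Gauss; see \cite{AES} for the case of three squares. This calculation and genus theory replace the two parametrizations in \cite{Xiao}, the Hensel lifting of lattices with its appendix by Knight, and Morales's class number formula for pairs of forms \cite{Mor}.

Second, both counts follow from one estimate for a character summed over primitive lattice points (Lemma \ref{lattice}). It rests on the familiar fact that smoothing removes the logarithm from the P\'olya--Vinogradov inequality. Schmidt's estimates for successive minima are not needed.

Third, the count with $h$ fixed shows that few of the lattices in the count with $f$ fixed have a short vector. This avoids the loss caused by the $4$-torsion of class groups in \cite[\S8]{Xiao}, so the two ranges meet exactly.

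\subsection*{Notation}
A \emph{class} is an $\SL_2(\bZ)$-orbit. We write $(a,b,c)$ for $ax^2+bxy+cy^2$ and $\Delta$ for its discriminant. Primitive forms are understood to be integral. A \emph{discriminant} is a non-zero integer $\delta\equiv0,1\pmod4$, and $1$ counts as fundamental. We put $\nu_\delta=\gcd(2,\delta)$. The Kronecker symbol $\chi_\delta=(\frac{\delta}{\cdot})$ is a character modulo $|\delta|$, and $L_\delta=L(1,\chi_\delta)$ when $\delta$ is not a square. For $\delta<0$ we write $C(\delta)$ for the group of classes of primitive positive definite forms of discriminant $\delta$. The divisor function is $\tau$. Implied constants depend at most on $\ep>0$.

\section{Parametrizing quartic forms with $J=0$ by orthogonal quadratic forms}\label{param}

For $u=(u_0,u_1,u_2)$ and $v=(v_0,v_1,v_2)$ put
\[\langle u,v\rangle=u_1v_1-2u_0v_2-2u_2v_0,\]
so that $\langle u,u\rangle=\Delta(u)$. This pairing has signature $(2,1)$, and a linear substitution multiplies it by the square of the determinant. Let $f^\perp$ be the lattice of integral forms orthogonal to $f$. If $f$ is definite, then $\Delta$ is positive definite on $f^\perp$.

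\begin{lemma}\label{perp}
Let $f$ be a primitive form of discriminant $\delta\ne0$. Its class contains a form $(\alpha,\beta,\alpha\gamma)$ with $\gamma\in\bZ$ and $\gcd(\alpha,2\beta)=1$. Put
\[f^\sharp=(\alpha^2,\beta,\gamma)\quad(\delta\text{ odd}),\qquad f^\sharp=(\alpha^2,2\beta,4\gamma)\quad(\delta\text{ even}).\]
Then $f^\sharp$ is primitive of discriminant $\nu_\delta^2\delta$. In a suitable basis, the restriction of $\Delta$ to $f^\perp$ is $4f^\sharp$ for odd $\delta$ and $f^\sharp$ for even $\delta$. In particular this restriction has discriminant $16\delta/\nu_\delta^2$.
\end{lemma}

\begin{proof}
We may take the leading coefficient $\alpha$ prime to $2\delta$. The middle coefficient is then prime to $\alpha$, so a substitution $x\mapsto x+ty$ makes the last coefficient divisible by $\alpha$. The real forms orthogonal to $(\alpha,\beta,\alpha\gamma)$ are $(-t,2\alpha s,\beta s+\gamma t)$ with $s,t\in\bR$. Such a form has discriminant $4(\alpha^2s^2+\beta st+\gamma t^2)$, and it is integral exactly when $t$ and $\nu_\delta s$ are integers.
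\end{proof}

Suppose that $f$ is positive definite of discriminant $-D$. For odd $D$, Dirichlet composition gives $[f^\sharp]=[f]^2$. For even $D$, it shows that $[f^\sharp]$ is the square of the class of $(\alpha,2\beta,4\alpha\gamma)$. That class maps to $[f]$ under the natural surjection $C(-4D)\to C(-D)$, whose kernel has order $2$, or order $1$ if $D=4$; see \cite[\S7.D]{Cox}. So $[f^\sharp]$ depends only on $[f]$. If $s(g)$ denotes the number of square roots of $[g]$ in its class group, then
\begin{equation}\label{fibre}
\#\{[f]\in C(-D):[f^\sharp]=[g]\}=s(g)/\nu_D\qquad\big(D\neq4,\ [g]\in C(-\nu_D^2D)\big).
\end{equation}

Put $K(F)=I(F)/3$, so that $\Delta(F)=4K(F)^3$ on $\V(\bR)$.

\begin{proposition}\label{para}
The Hessian of any $F\in\V(\bZ)$ is proportional to $f^2$ for a unique primitive positive definite form $f$; we say that $F$ belongs to $f$. Given such an $f$, of discriminant $-D$, put $g=f^\sharp$. There is a basis $u,v$ of $f^\perp$ such that $h\mapsto h(u,v)$ is a bijection from the primitive forms in $g^\perp$ to the primitive $F\in\V(\bZ)$ belonging to $f$. Moreover
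\begin{equation}\label{KnH}
K(F)=nH,\qquad\text{where } n=\Delta(h),\quad H=D/\nu_D^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $F\in\V(\bR)$. Moving two non-adjacent roots to $0$ and $\infty$ gives $xy(bx^2+cxy+dy^2)$ with $bd<0$. Here $J=c(9bd-2c^2)$, so $c=0$. Hence $F$ is $\GL_2(\bR)$-equivalent to $xy(x^2-y^2)=\frac14\operatorname{Im}(x+iy)^4$, whose Hessian is proportional to $(x^2+y^2)^2$. This gives the first assertion, because a monic polynomial with rational square is rational.

It also shows that the forms in $\V(\bR)$ belonging to $x^2+y^2$ are the images of $xy(x^2-y^2)$ under similitudes. With $u=xy$ and $v=x^2-y^2$, these are the non-zero forms
\[-4cu^2+buv+cv^2,\qquad\text{with }K=b^2+16c^2.\]
We restate this invariantly. Let $f$ be a real definite form, let $u,v$ be a basis of the real plane orthogonal to $f$, and put $G(s,t)=\Delta(tu-sv)$. Then the forms in $\V(\bR)$ belonging to $f$ are
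\begin{equation}\label{real}
F=h(u,v)\ \text{ with } h\ne0,\ \langle h,G\rangle=0,\qquad\text{and}\qquad 16K(F)=-\Delta(h)\Delta(G).
\end{equation}
We have just checked this in one case, where $G=(4,0,1)$. A substitution of determinant $m$ in $x,y$ multiplies $G$ by $m^2$ and $K$ by $m^4$. A change of basis $P$ replaces $h$ and $G$ by $h\circ P^{-1}$ and $(\det P)^2G\circ P^{-1}$. Both operations preserve \eqref{real}, which therefore holds in general.

Now use Lemma \ref{perp} to choose a basis $u,v$ of $f^\perp$ with $G=4g$ or $G=g$. Then \eqref{real} gives \eqref{KnH}. Modulo any prime, $u$ and $v$ are linearly independent. So are $u^2,uv,v^2$, since a quadratic relation would factor into linear ones over the algebraic closure. Hence $h(u,v)$ is integral and primitive if and only if $h$ is.
\end{proof}

The positive integers $n$ and $H$ depend only on the $\GL_2(\bZ)$-orbit of $F$. If $D>4$, the only automorphs of $f$ in $\SL_2(\bZ)$ are $\pm1$, so different $h$ give different classes of $F$. We also record the case $h=(0,1,0)$ of \eqref{real}:
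\begin{equation}\label{product}
F=uv,\qquad\langle u,v\rangle=0,\qquad 4K(F)=\Delta(u)\Delta(v).
\end{equation}

\begin{lemma}\label{generic}
Let $F\in\V(\bZ)$ be primitive, and suppose that $K(F)$ is not a square. Then $F$ is reducible if and only if $n$ is a square, and the $\GL_2(\bZ)$-orbit of $F$ consists of two classes.
\end{lemma}

\begin{proof}
If $n$ is a square then $h$ factors, and so does $F$. Otherwise factoring $h$ gives $F=aQ\overline Q$, with $a\in\bQ$ and with $Q,\overline Q$ coprime conjugate quadratic forms over $\bQ(\sqrt n)$. If $F$ were reducible, $Q$ would split over this field. Then $4K=a^2\Delta(Q)\overline{\Delta(Q)}$ would be a rational square.

A matrix in $\GL_2(\bZ)$ of determinant $-1$ which fixes $F$ fixes the definite form $f$, so it is a reflection. Diagonalizing it over $\bQ$ multiplies $K$ by a fourth power and turns $F$ into $ax^4+bx^2y^2+cy^4$. Here $b\ne0$ because all roots are real. Thus $J=2b(36ac-b^2)=0$ gives $K=(2b/3)^2$, again a square.
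\end{proof}

\section{Genus characters and class numbers of binary quadratic forms}\label{classical}

Let $g$ be a primitive positive definite form of discriminant $-E$. Call $q$ a \emph{factor} of $-E$ if both $q$ and $-E/q$ are discriminants. Gauss's genus theory \cite[\S3.B]{Cox} says the following. For each factor $q$, the number $\chi_q(g)=\chi_q(m)$ is the same for all values $m$ of $g$ prime to $E$. As $q$ runs over the fundamental factors, $\chi_q$ runs exactly twice over the real characters of $C(-E)$. Therefore
\begin{equation}\label{genus}
2s(g)=\sum_{q\text{ a fundamental factor}}\chi_q(g)\ll E^\ep.
\end{equation}
By the Chinese remainder theorem, any value of $g$ prime to $q$ may be used to compute $\chi_q(g)$.

\begin{lemma}\label{switch}
We have $s(g)=\sum_{q,j}\mu(j)\chi_q(g)$. Here $q$ runs over all factors of $-E$, and $j$ over the positive integers such that $q/j^2$ is a discriminant and $q^2/j^2\le E$. Terms with $q^2/j^2=E$ are halved.
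\end{lemma}

\begin{proof}
The sum of $\mu(j)$ over those $j$ for which $q/j^2$ is a discriminant detects whether $q$ is fundamental. Put $c=q/j^2$ and $c'=-E/q$. Then \eqref{genus} becomes $2s(g)=\sum\mu(j)\chi_c(g)$, summed over $j\geq1$ and discriminants $c,c'$ with $j^2cc'=-E$. The summand is symmetric in $c,c'$, since $\chi_c(g)\chi_{c'}(g)=\chi_{-E}(g)=1$. Finally, $|c|\le|c'|$ means $q^2/j^2\le E$.
\end{proof}

Let $\rho_\delta(m)$ be the number of $b$ modulo $2m$ with $b^2\equiv\delta\pmod{4m}$. Completing the square shows that a primitive form of discriminant $\delta$ has $\rho_\delta(m)$ zeros on $\bP^1(\bZ/m\bZ)$. For $\delta<0$, a set of representatives for $C(\delta)$ represents $m$ primitively at most $6\rho_\delta(m)$ times in all. The function $\rho_\delta$ is multiplicative, with $\rho_\delta(p)=1+\chi_\delta(p)$ and $\rho_\delta(p^i)\le2p^{\lfloor\min(i,v_p(\delta))/2\rfloor}$. Also $\rho_\delta(p^i)=0$ whenever $\rho_\delta(p)=0$. Hence, if $a$ is squarefree and $l^2$ is the largest square dividing $\delta$,
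\begin{equation}\label{rho}
\rho_\delta(ak^2)\le\rho_\delta(a)\,\tau(k)\gcd(k,l).
\end{equation}

Let $S_n(T)$ be the number of classes of primitive $F\in\V(\bZ)$ with a given value of $n$ and with $H\le T$.

\begin{lemma}\label{crude}
We have $S_{m^2}(T)\ll m^\ep T^{1+\ep}$. The number of classes of primitive $F\in\V(\bZ)$ for which $K(F)$ is a square not exceeding $Y$ is $O(Y^{3/4+\ep})$.
\end{lemma}

\begin{proof}
Fix $n$ and $H$, which leaves at most two values of $D$. By Lemma \ref{perp}, the forms $h$ in Proposition \ref{para} correspond to the primitive representations of $n/4$ or $n$ by $g^\sharp$, a form of discriminant $-D$ or $-16D$. By \eqref{fibre} and \eqref{genus}, the fibres of $[f]\mapsto[g^\sharp]$ have size $O(H^\ep)$. (This map is the fourth power map of \cite[\S5]{Xiao}.) So by \eqref{rho} there are $O((nH)^\ep\gcd(n,H)^{1/2})$ classes with these invariants. For the first claim, sum over $H$ using $\gcd(m^2,H)^{1/2}\le\gcd(m,H)$. For the second, use $\gcd(n,H)^{1/2}\le Y^{1/4}$.
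\end{proof}

We shall use Dirichlet's class number formula, which holds for all non-square discriminants \cite[Part Four]{Lan}. For $D>4$ it reads $\#C(-D)=\sqrt D\,L_{-D}/\pi$. For $n>0$ it reads
\begin{equation}\label{cnf}
h_2(n)R_n=\sqrt n\,L_n.
\end{equation}
Here $h_2(n)$ is the number of primitive classes, and $R_n=\log\frac12(t+t'\sqrt n)\gg1$, where $(t,t')$ is the least positive solution of $t^2-nt'^2=4$. The mean values we need are classical, and we include the usual proof. Put
\[\kappa=\sum_{m\text{ odd}}\frac{\varphi(m)}{m^3}=\frac{6\zeta(2)}{7\zeta(3)}.\]

\begin{lemma}\label{mean}
Fix a sign and a residue $b\equiv0,1\pmod 4$. Let $\delta$ run over the non-square integers of that sign with $\delta\equiv b\pmod{16}$ and $|\delta|\le Z$. Then
\[\sum L_\delta=\frac{\kappa_bZ}{16}+O(Z^{9/10}),\qquad\sum L_\delta^2\ll Z,\]
where $\kappa_b$ is $2\kappa$ if $b\equiv1\pmod 8$, is $2\kappa/3$ if $b\equiv5\pmod8$, and is $\kappa$ if $b$ is even.
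\end{lemma}

\begin{proof}
By the P\'olya--Vinogradov inequality, a non-principal character modulo $m$ has sum $O(\sqrt m\log m)$ over any interval. So
\[L_\delta=\sum_{m\le Z^{2/3}}\frac{\chi_\delta(m)}m+O(Z^{-1/6}\log 2Z).\]
In summing the truncated series over $\delta$ we may include the squares, at a cost of $O(Z^{1/2+\ep})$. Write $m=2^im'$ with $m'$ odd. Then $\sum_\delta\chi_\delta(m)$ is $O(\sqrt m\log 2m)$, plus a main term $\frac Z{16}(\frac b2)^i\varphi(m')/m'$ when $m'$ is a square. Summing over $m$ gives the first formula, with $\kappa_b=\kappa/(1-\frac12(\frac b2))$. Squaring the truncated series first gives
\[\sum L_\delta^2\ll Z\sum_{m'\text{ a square}}\frac{\tau(m)}m+Z^{2/3+\ep}\ll Z.\qedhere\]
\end{proof}

For a positive non-square discriminant $n=n_0l^2$ with $n_0$ squarefree, put $B_n=\sqrt l\,(1+L_n)^2$. Comparing Euler products gives $L_n\ll l^{1/8}L_{4n_0}$, so
\begin{equation}\label{Bn}
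\sum_{n\le Z}B_n\ll\sum_l l^{3/4}\frac Z{l^2}\ll Z.
\end{equation}

\section{Primitive lattice points in planar regions}

Let $\Lambda\subset\bR^2$ be a lattice of covolume $V$, let $w\in\Lambda$ be primitive, and let $\chi$ be a character modulo $M$ of conductor $d$. Put $\Gamma=\bZ w+M\Lambda$, a lattice of covolume $MV$. Define $\psi(x)=\chi(t)$ if $x\in tw+M\Lambda$, and $\psi(x)=0$ if $x\notin\Gamma$.

\begin{lemma}\label{lattice}
Suppose that the non-zero vectors of $\Lambda$ have length at least $\lambda$, and those of $\Gamma$ have length at least $\lambda\sqrt M$. Let $\R$ be a region inside the disc $|x|\le r$ whose boundary consists of $O(1)$ arcs of length $O(r)$. Put
\[\N=\frac{r^2}{MV},\qquad\theta=\frac1{\sqrt d}\left(\frac{M^2V}{r^2}+\frac{MV}{\lambda r}\right).\]
Then
\[\sum_{\substack{x\in\R\\ x\text{ primitive in }\Lambda}}\psi(x)=\frac{\mathbf 1_{d=1}\area(\R)}{\zeta(2)\,V\,\#\bP^1(\bZ/M\bZ)}+O\big(1+\N\theta^{1/12}\big).\]
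\end{lemma}

\begin{proof}
A lattice with covolume $V_0$ and minimal length at least $\lambda_0$ has $O(1+z/\lambda_0+z^2/V_0)$ points in any disc of radius $z$. If the disc is centred at $0$, the first term may be dropped when we omit the origin, and the first two when we omit the line through a shortest vector. All of this is seen by slicing the lattice parallel to that line.

Next we bound $\hat\chi(a)=M^{-1}\sum_{t\bmod M}\chi(t)e^{-2\pi iat/M}$. For units $c$ we have $\hat\chi(ac)=\overline\chi(c)\hat\chi(a)$. If $\hat\chi(a)\ne0$, it follows that $d$ divides $M/\gcd(a,M)$, and so at least $\varphi(d)$ coefficients have the same absolute value. Parseval's identity gives $\varphi(d)|\hat\chi(a)|^2\le\varphi(M)/M\le\varphi(d)/d$. Extending $w$ to a basis of $\Lambda$, we see that the Fourier coefficients of $\psi$ on $\Lambda/M\Lambda$ are at most $1/(M\sqrt d)$ in absolute value. The mean of $\psi$ is $\psi_0=\mathbf 1_{d=1}\varphi(M)/M^2$.

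Let $\ell$ be the line through $0$ and a shortest vector of $\Gamma$. We claim that
\begin{equation}\label{allpoints}
\sum_{x\in\R\setminus\ell}\psi(x)=\psi_0\frac{\area(\R)}V+O\big(\N\min(1,\theta)^{1/3}\big).
\end{equation}
Both the sum and the main term are $O(\N)$, so we may assume that $\sigma=\theta^{1/3}<1$. Since $d\le M$, we have $1+r/(\lambda\sqrt M)\le\N\theta$. Thus the points on $\ell$ may be put back.

Let $W$ be the convolution of $\mathbf 1_\R$ with a fixed smooth bump function, scaled to have radius $\sigma r$ and integral $1$. It differs from $\mathbf 1_\R$ only within $O(1/\sigma)$ discs of radius $O(\sigma r)$. These contain $O(\sigma^{-1}(\N\theta+\N\sigma^2))=O(\N\sigma)$ points of $\Gamma$. Now apply Poisson summation to $\sum\psi(x)W(x)$. The zero frequency gives the main term. The other frequencies $y$ lie in the dual of $M\Lambda$, which has covolume $1/(M^2V)$ and minimal length at least $\lambda/(MV)$. As $\hat W(y)\ll r^2(1+\sigma r|y|)^{-3}$, they contribute
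\[\ll\frac{r^2}{VM\sqrt d}\left(\frac{M^2V}{\sigma^2r^2}+\frac{MV}{\lambda\sigma r}\right)\le\frac{\N\theta}{\sigma^2}=\N\sigma.\]
This proves \eqref{allpoints}.

The line $\ell$ contains two primitive points, and $\psi(mx)=\chi(m)\psi(x)$ for $x\in\Lambda$. So the sum in the lemma is $\sum_m\mu(m)\chi(m)\sum_{x\in m^{-1}\R\setminus\ell}\psi(x)+O(1)$. Replacing $r$ by $r/m$ divides $\N$ by $m^2$ and multiplies $\theta$ by at most $m^2$. The errors from \eqref{allpoints} therefore add up to $O(\N\theta^{1/12})$. The main terms add up to the stated one, because $\#\bP^1(\bZ/M\bZ)=M\prod_{p\mid M}(1+1/p)$.
\end{proof}

\section{Enumerating the quartic forms with a fixed value of $n$}\label{fixedn}

\begin{proposition}\label{Sn}
Let $n$ be a positive non-square discriminant and let $T\ge n^2$. Then
\[S_n(T)=\frac{c_nL_n}{\zeta(2)}T+O\left(B_nT\Big(\frac n{\sqrt T}\Big)^{1/24}\right),\qquad
c_n=\begin{cases}4/3,&n\equiv1\pmod8,\\0,&n\equiv5\pmod8,\\2,&n\equiv0,4\pmod{16},\\2/3,&n\equiv8,12\pmod{16}.\end{cases}\]
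\end{proposition}

\begin{proof}
\emph{Step 1: reduction to sectors.} By Proposition \ref{para} and \eqref{fibre}, $S_n(T)$ is a weighted count of classes of orthogonal pairs $(g,h)$. Fixing $h$ first, we get
\begin{equation}\label{swap}
S_n(T)=\sum_{[h]}\Bigg(\sum_{\substack{g:\ E\le T\\E\text{ odd}}}s(g)+\frac12\sum_{\substack{g:\ E\le16T\\16\mid E}}s(g)\Bigg)+O(n^\ep).
\end{equation}
Here $h$ runs over the primitive classes of discriminant $n$, the form $g$ runs over the primitive positive definite elements of $h^\perp$ modulo the automorphs of $h$ in $\SL_2(\bZ)$, and $E=-\Delta(g)$. The error term accounts for $D=3,4$.

A substitution in $\SL_2(\bR)$ takes $h$ to $\sqrt n\,xy$. It takes $h^\perp$ to a lattice $\Lambda$ of forms $\xi x^2+\eta y^2$, on which $E=4\xi\eta$. By Lemma \ref{perp}, $\Lambda$ has covolume $V=\sqrt n/\nu_n$ in the $(\xi,\eta)$-plane, and $E$ is a non-zero integer on $\Lambda\setminus\{0\}$ since $n$ is not a square. The automorphs act through the powers of $(\xi,\eta)\mapsto(e^{2R_n}\xi,e^{-2R_n}\eta)$. So we may take $g$ in the domain
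\[\xi,\eta>0,\qquad0\le\log(\xi/\eta)<4R_n,\]
in which the part with $E\le T$ has area $TR_n/2$.

Cut this part into $O(R_n)$ sectors, on each of which $\log(\xi/\eta)$ varies by at most $1$. Let $\R$ be one of them. After a map $(\xi,\eta)\mapsto(\xi/c,c\eta)$, which preserves $E$ and areas, $\R$ lies in a disc of radius $r\asymp\sqrt T$ about $0$. Impose one of the conditions ``$E$ is odd'' and ``$16\mid E$'', and let $p$ be the proportion of the $24$ points of $\bP(\Lambda/16\Lambda)$ which satisfy it. Let $l^2$ be the largest square dividing $n$. We shall show that
\begin{equation}\label{sector}
\sum_{g\in\R}s(g)=\frac{p\area(\R)}{\zeta(2)V}+O\left(\sqrt l\,(1+L_n)\frac T{\sqrt n}\Big(\frac n{\sqrt T}\Big)^{1/24}\right),
\end{equation}
where the sum is over the primitive $g$ satisfying the imposed condition.

\emph{Step 2: proof of \eqref{sector}.} Insert Lemma \ref{switch} and sum over $g$ first. Write $|q|=ak^2$ with $a$ squarefree. Then $j\mid k$, so only those $q$ with $ak\le\sqrt T$ occur. For given $q$ and $j$, the form $g$ is restricted to the part $\R_{q,j}$ of $\R$ where $E\ge q^2/j^2$. The halved terms cause no trouble, since Lemma \ref{lattice} applies with or without the boundary.

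Put $M=16|q|$, and sort the primitive $g$ by their images in $\bP(\Lambda/M\Lambda)$. The image determines whether the imposed condition holds and whether $q$ is a factor of $-E$. Call a point \emph{admissible} if both hold. At such a point $q\mid E$. So by Lemma \ref{perp} and \eqref{rho}, applied to $h^\sharp$, the number of admissible points is
\[\ll\rho_n(a)\,\tau(k)\gcd(k,l).\]

Represent an admissible point by a primitive vector $w$. The forms $g$ lying over it are the primitive vectors $g\equiv tw\pmod M$ with $\gcd(t,M)=1$. For these, $\chi_q(g)=\pm\chi_q(t)$ with a sign independent of $g$. Thus the sum over $g$ is as in Lemma \ref{lattice}, with $\chi$ induced by $\chi_q$ and with $d\ge a$. On $\Gamma\setminus\{0\}$ the integer $E$ is a non-zero multiple of $q$, so we may take $\lambda=1/6$. Since $ak\le\sqrt T$,
\[\theta\ll\frac{a^{3/2}k^4\sqrt n}T+k^2\sqrt{\frac{an}T}\ll k^3\sqrt{\frac{an}T}.\]
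The error for each $q$, $j$ and $w$ is therefore
\begin{equation}\label{oneerror}
\ll1+\frac T{ak^2\sqrt n}\,k^{1/4}\Big(\frac{an}T\Big)^{1/24}.
\end{equation}

A main term appears only when $q=k^2$. In that case $j$ runs over all divisors of $k$, and $\area(\R_{q,j})=\area(\R)+O(\min(k^4,T))$. As $\min(k^4,T)\le Tk^{1/4}T^{-1/24}$, we may replace $\area(\R_{q,j})$ by $\area(\R)$ within the error \eqref{oneerror}. The sum over $j$ then vanishes unless $q=1$, and $q=1$ gives the main term of \eqref{sector}.

It remains to multiply \eqref{oneerror} by $\rho_n(a)\tau(k)^2\gcd(k,l)$ and sum over $ak\le\sqrt T$. The term $1$ gives $O(T^{1/2+\ep})$. This is acceptable, because the error term in \eqref{sector} is at least $T^{3/4}$. In the other term we use $\gcd(k,l)\le\sqrt{kl}$, which makes the sum over $k$ converge and leaves
\[\sqrt l\,\frac T{\sqrt n}\Big(\frac nT\Big)^{1/24}\sum_{a\le Z}\mu^2(a)\rho_n(a)a^{-23/24},\qquad Z=\sqrt T.\]
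Since $\mu^2(a)\rho_n(a)\le\sum_{b\mid a}\chi_n(b)$, the last sum is at most
\[\sum_{b\le Z}\frac{\chi_n(b)}{b^{23/24}}\Big(24(Z/b)^{1/24}+O(1)\Big)\ll Z^{1/24}(1+L_n).\]
Here we used $\sum_{b\le Z}\chi_n(b)/b=L_n+O(n/Z)$ and $n\le Z$. This proves \eqref{sector}.

\emph{Step 3: the constant.} Let $p_1$ and $p_2$ be the values of $p$ for the conditions ``$E$ is odd'' and ``$16\mid E$''. We read them off from Lemma \ref{perp}.

If $n$ is odd then $-E=4h^\sharp$. So $p_1=0$, and $p_2=\rho_n(4)/6$ is $1/3$ or $0$ according as $n\equiv1$ or $5\pmod8$.

If $n$ is even then $-\alpha^2E=z^2-ny^2$, where $z=\alpha^2x+\beta y$ and $\alpha$ is odd. So $p_1=2/3$. Also $24p_2$ is the number of square roots of $n$ modulo $16$, which is $4$ for $n\equiv0,4$ and $0$ for $n\equiv8,12$.

In every case $c_n=\nu_n(p_1+8p_2)/2$. Now apply \eqref{sector} to both sums in \eqref{swap}, with $16T$ in place of $T$ in the second. Summing over sectors and classes by means of \eqref{cnf} gives the proposition.
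\end{proof}

By \eqref{Bn}, it follows in particular that
\begin{equation}\label{upper}
\sum_{\substack{n\le Z\\n\ne\square}}S_n(T)\ll ZT\qquad(Z\le\sqrt T).
\end{equation}

\section{Proof of Theorem \ref{MT}}\label{proof1}

Let $A(Y)$ be the number of classes of primitive $F\in\V(\bZ)$ with $nH\le Y$ and $n$ not a square. Let $A_1$ count those with $n\le Y^{1/3}$, and $A_2$ those with $H\le Y^{2/3}$. Every class is counted at least once, and by \eqref{upper} only $O(Y)$ are counted twice.

\subsection{Small $n$}
Apply Proposition \ref{Sn} with $T=Y/n$. By \eqref{Bn} and partial summation, the errors total
\[\ll Y\sum_{n\le Y^{1/3}}\frac{B_n}n\Big(\frac{n^3}Y\Big)^{1/48}\ll Y.\]
By Lemma \ref{mean},
\[\sum_{n\le Z}c_nL_n=\frac Z8\Big(\frac43\cdot2\kappa+2\kappa+\frac23\kappa\Big)+O(Z^{9/10})=\frac{2\kappa}3Z+O(Z^{9/10}).\]
Hence
\begin{equation}\label{A1}
A_1=\frac{2\kappa}{3\zeta(2)}\,Y\log Y^{1/3}+O(Y).
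\end{equation}

\subsection{Small $H$}
Here we may allow $n$ to be a square, because Lemma \ref{crude} gives
\[\sum_{m\le\sqrt Y}S_{m^2}\big(\min(Y^{2/3},Y/m^2)\big)\ll Y^{5/6+\ep}.\]
The two classes $[f]$ with $D\le4$ contribute $O(Y)$. For each other class, Proposition \ref{para} asks us to count the primitive $h\in g^\perp$ with $\Delta(h)\le Y/H$. With $\sqrt\Delta$ as Euclidean norm, the lattice $g^\perp$ has covolume $V=2\sqrt D$, by Lemma \ref{perp}. Let $n_f$ be the least non-zero value of $\Delta$ on it.

Suppose that $T/2<H\le T\le Y^{2/3}$. Apply Lemma \ref{lattice} with $M=1$, $r^2=Y/H$ and $\lambda^2=n_f$. Since $\lambda\ll\sqrt V\ll r$, we have $\theta\ll V/(\lambda r)$. The count is therefore
\begin{equation}\label{fixedf}
\frac{\pi Y}{2\zeta(2)H\sqrt D}+O\left(1+\Big(\frac Y{T^{3/2}}\Big)^{23/24}\Big(\frac{\sqrt T}{n_f}\Big)^{1/24}\right).
\end{equation}
There are $O(T^{3/2})$ classes $[f]$ with $H\le T$. A shortest vector of $g^\perp$ itself gives a primitive quartic form belonging to $f$, so at most $S_n(T)$ of these classes have $n_f=n$. Using \eqref{upper} for non-square $n$ and Lemma \ref{crude} for square $n$, we obtain
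\[\sum_{[f]}\Big(\frac{\sqrt T}{n_f}\Big)^{1/24}\ll T^{3/2}+\sum_{n\le\sqrt T}S_n(T)\Big(\frac{\sqrt T}n\Big)^{1/24}\ll T^{3/2}.\]
The errors in \eqref{fixedf} thus total $O(Y(T^{3/2}/Y)^{1/24})$. Summing over $T=2^{-i}Y^{2/3}$, $i\ge0$, gives $O(Y)$.

By the class number formula, the main terms for a given $D$ add up to $YL_{-D}/(2\zeta(2)H)$. Recall that $H=D$ for odd $D$ and $H=D/4$ for even $D$. By Lemma \ref{mean}, the sum of $L_{-D}$ over $D\le Z$ is $\kappa Z/3$ for odd $D$ and $\kappa Z/4$ for even $D$, up to $O(Z^{9/10})$. Since $\frac12(\frac\kappa3+4\cdot\frac\kappa4)=\frac{2\kappa}3$, we get
\begin{equation}\label{A2}
A_2=\frac{2\kappa}{3\zeta(2)}\,Y\log Y^{2/3}+O(Y).
\end{equation}

\begin{remark}
The coefficients in \eqref{A1} and \eqref{A2} come from separate calculations, one with positive and one with negative discriminants. Their agreement is a check on the constant in Theorem \ref{MT}.
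\end{remark}

\subsection{Summing the two ranges}
Adding \eqref{A1} and \eqref{A2} gives
\[A(Y)=\frac4{7\zeta(3)}Y\log Y+O(Y).\]
By Lemmas \ref{generic} and \ref{crude}, the number of $\GL_2(\bZ)$-orbits of primitive irreducible forms with $K\le Y$ is $\frac12A(Y)+O(Y)$. Since $K(cF)=c^2K(F)$, we include the imprimitive forms by replacing $Y$ with $Y/c^2$ and summing over $c\le\sqrt Y$. This multiplies the main term by $\zeta(2)$ and keeps the error $O(Y)$. Finally, $\Delta(F)\le X$ means $K(F)\le Y=(X/4)^{1/3}$, and then
\[Y\log Y=\frac{\sqrt[3]2}6X^{1/3}\log X+O(X^{1/3}).\]
Theorem \ref{MT} follows. \qed

\section{Proof of Theorem \ref{MT2}}

Let $A'(Y)$ be the number of classes of primitive $F\in\V(\bZ)$ with $K\le Y$ and $n$ a square. Factoring $h$ writes such an $F$ as $uv$ with $u,v\in f^\perp$ primitive, and then \eqref{product} holds. Conversely, two orthogonal primitive forms of positive discriminant span a plane orthogonal to a definite form, so their product is such an $F$. Each $F$ comes from four ordered pairs, $\pm(u,v)$ and $\pm(v,u)$, which are inequivalent when $D>4$. Hence
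\[A'(Y)=\tfrac14P(4Y)+O(Y),\]
where $P(Z)$ is the number of classes of ordered pairs of orthogonal primitive forms of positive discriminant with $\Delta(u)\Delta(v)\le Z$.

Let $P_n(T)$ count the classes of such pairs with $\Delta(u)=n$ and $\Delta(v)\le T$. By symmetry,
\begin{equation}\label{hyp}
P(Z)=2\sum_{n\le\sqrt Z}P_n(Z/n)-\sum_{n\le\sqrt Z}P_n(\sqrt Z).
\end{equation}

Suppose first that $n\le T$ is not a square. We repeat Step 1 of Section \ref{fixedn} with $u$ in place of $h$. Now $v$ ranges over the two quadrants $\xi\eta<0$, so the total area is $TR_n$. Lemma \ref{lattice} applies to each sector with $M=1$ and $\theta\ll\sqrt{n/T}$. With \eqref{cnf} it gives
\begin{equation}\label{Pn}
P_n(T)=\frac{\nu_nL_n}{\zeta(2)}T+O\big(L_nT(n/T)^{1/24}\big).
\end{equation}

Now let $n=m^2$ and put $\nu=\nu_n$. The primitive classes of discriminant $m^2$ are represented by the $\varphi(m)$ forms $u=(a,m,0)$, with $a$ a unit modulo $m$, and their only automorphs are $\pm1$ \cite[Arts.~206--211]{Gau}. The elements of $u^\perp$ are $v=(x,2ay/\nu,my/\nu)$ with $x,y\in\bZ$. For these, $\Delta(v)=4yz/\nu^2$ with $z=a^2y-\nu mx$. So we must count the pairs $(y,z)$ with
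\[0<yz\le\nu^2T/4,\qquad z\equiv a^2y\pmod{\nu m}.\]
As $\gcd(a,\nu m)=1$, each variable determines the other modulo $\nu m$. Dirichlet's hyperbola method gives $\frac\nu{2m}T\log T+O(T/m+\sqrt T)$ pairs. M\"obius inversion and summation over $a$ then give
\begin{equation}\label{Pm}
P_{m^2}(T)=\frac{\nu\,\varphi(m)}{2\zeta(2)m}T\log T+O\big(T+m\sqrt T\log2T\big).
\end{equation}

Insert \eqref{Pn} and \eqref{Pm} into \eqref{hyp}. By Lemma \ref{mean}, the error terms and the subtracted sum are $O(Z)$. For the main terms we have
\[\sum_{\substack{n\le t\\n\ne\square}}\nu_nL_n=\frac{5\kappa}6t+O(t^{9/10}),\qquad
\sum_{m\ge1}\frac{\gcd(2,m)\varphi(m)}{m^3}=\frac{8\zeta(2)}{7\zeta(3)}.\]
Therefore
\[P(Z)=2\Big(\frac5{14\zeta(3)}+\frac4{7\zeta(3)}\Big)Z\log Z+O(Z)=\frac{13}{7\zeta(3)}Z\log Z+O(Z),\]
and so
\[A(Y)+A'(Y)=\frac{17}{7\zeta(3)}Y\log Y+O(Y).\]
We pass to $\GL_2(\bZ)$-orbits, to imprimitive forms and to the variable $X$ exactly as at the end of Section \ref{proof1}. This multiplies the leading constant by $\frac12\cdot\zeta(2)\cdot\frac{\sqrt[3]2}6$ and proves Theorem \ref{MT2}. \qed

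\begin{thebibliography}{99}

\bibitem{AES} M.~Aka, M.~Einsiedler and U.~Shapira, \emph{Integer points on spheres and their orthogonal lattices}, Invent. Math. \textbf{206} (2016), 379--396.

\bibitem{Alp} L.~Alp\"oge, \emph{Quadrics in arithmetic statistics}, arXiv:2110.03947.

\bibitem{ACDHK} T.~C.~Anderson, S.~Chow, R.~Dietmann, D.~Hokken and P.~Koymans, \emph{Counting $D_4$ quartic polynomials}, arXiv:2612.11480.

\bibitem{BS} M.~Bhargava and A.~Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. (2) \textbf{181} (2015), 191--242.

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{Gau} C.~F.~Gauss, \emph{Disquisitiones Arithmeticae}, Leipzig, 1801.

\bibitem{Lan} E.~Landau, \emph{Elementary number theory}, Chelsea, 1958.

\bibitem{Mor} J.~Morales, \emph{The classification of pairs of binary quadratic forms}, Acta Arith. \textbf{59} (1991), 105--121.

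\bibitem{Sch} W.~M.~Schmidt, \emph{Northcott's theorem on heights II. The quadratic case}, Acta Arith. \textbf{70} (1995), 343--375.

\bibitem{TX} C.~Tsang and S.~Y.~Xiao, \emph{Binary quartic forms with bounded invariants and small Galois groups}, Pacific J. Math. \textbf{302} (2019), 249--291.

\bibitem{TX2} C.~Tsang and S.~Y.~Xiao, \emph{The number of quartic $D_4$-fields with monogenic cubic resolvent ordered by conductor}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1987--2033.

\bibitem{Xiao} S.~Y.~Xiao, \emph{Binary quartic forms with vanishing $J$-invariant}, with an appendix by E.~Knight, arXiv:1712.09091.

\end{thebibliography}

\end{document}
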